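\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pmatch}{\operatorname{pm}}

\title{A short derivation of He's upper bound\\ on the dimer constant of $\mathbb{Z}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  He (2026) proved that the dimer constant of the cubic lattice is at most $0.452130$.
  We deduce this bound from one finite inequality by a one-page counting argument, which uses no eigenvalues, matching polynomials, matrix compression or Perron--Frobenius theory.
  We also give a short procedure for testing the inequality.
  The finite inequality remains a computer calculation, which we take from He's report and have not repeated.
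  With no computer input, the same argument gives the weaker bound $0.4587$.
\end{abstract}

\section{Introduction}

For even $L$, let $f(L)$ count the perfect matchings of the box $\{0,\dots,L-1\}^3$ in the nearest-neighbor graph on $\Z^3$.
By a theorem of Hammersley~\cite[Lemma~6]{hammersley}, the limit
\begin{equation}
  \ell_3:=\lim_{\substack{L\to\infty\\ L\text{ even}}}\frac{1}{L^3}\log f(L)
\end{equation}
exists, and any other sequence of boxes of even volume whose sides tend to infinity gives the same value.
This number is the \textbf{dimer constant} of $\Z^3$.

The planar problem was solved in 1961~\cite{kasteleyn,temperley}, but in three dimensions only estimates and bounds are available.
Tensor-network calculations suggest $\ell_3\approx0.449885$~\cite{vanderstraeten}, and Csikv\'ari~\cite{csikvari2016} proved $\ell_3\ge0.441075$.
In 1998, Ciucu~\cite{ciucu} obtained the upper bound $0.463107$ from a transfer matrix, and in 2001 Lundow~\cite{lundow} lowered it to $0.457547$.
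In 2026, He~\cite{he} reached $0.452130$ by cutting the lattice into diagonal layers.
Huang et al.~\cite[Appendix~A.4]{epi} have since reported $0.452010$ by extending He's computation.

Our subject is the proof of He's theorem.

\begin{theorem}[He]
  \label{thm: main}
  $\ell_3\le0.452130$.
\end{theorem}

The original proof has four steps before the numerical one.
It compares $\ell_3$ with the spectral radius of a transfer matrix, using Csikv\'ari's inequality for matching generating functions of $2$-lifts~\cite{csikvari2017}.
It shows that compression by a symmetry group preserves this radius.
It splits the square of the compressed matrix into blocks.
Finally, it proves an iterated Collatz--Wielandt formula from the asymptotics of Friedland--Schneider~\cite{fs}.

We keep the diagonal layers and the $2$-lifts, and count directly.
The one inequality needed about lifts is proved in a paragraph.
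An inequality between the numbers of fillings of six and of four layers propagates to all lengths by induction, so the spectral radius never appears.
The counts can be updated one site at a time, so they can be evaluated without a symmetry group.
The only outside theorem used is the existence of the limit above.

\paragraph{What is not achieved.}
We have not found a computer-free proof of Theorem~\ref{thm: main}, and our proof is not independent of He's computation.
It ends with the finite inequality~\eqref{eqn: check}, for which we rely on the exact-arithmetic run reported in~\cite[Section~4]{he}.
Section~\ref{sec: computation} specifies that calculation in full and proves the procedure correct, but we have not executed it.
Everything else is proved here.
The best bound we prove without a computer is $\ell_3<0.4587$, which lies between those of Lundow and Ciucu.
It is derived in Appendix~\ref{appx: hand}, which is not needed for Theorem~\ref{thm: main}.

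\section{A family of upper bounds}

Fix $n\ge2$, and put $V:=(\Z/n\Z)^2$ and $D:=\{(0,0),(1,0),(0,1)\}$.
A \textbf{move} from a set $U\subseteq V$ is an injection $\alpha:U\to V$ such that $\alpha(u)-u\in D$ for all $u\in U$.
Its \textbf{result} is the set $V\setminus\alpha(U)$, which has $n^2-|U|$ elements.
Let $w_k(U)$ be the number of sequences of $k$ moves in which the first starts from $U$ and each later one starts from the result of its predecessor.
Thus,
\begin{equation}
  \label{eqn: recursion}
  w_0(U)=1,\qquad
  w_{k+1}(U)=\sum_{\text{moves }\alpha\text{ from }U}w_k\big(V\setminus\alpha(U)\big).
\end{equation}

\begin{theorem}
  \label{thm: bound}
  Let $\lambda>0$.
  Suppose that, for each integer $0\le i\le n^2/2$, there is an even $k\ge0$ such that
  \begin{equation}
    \label{eqn: hypothesis}
    w_{k+2}(U)\le\lambda\,w_k(U)\quad\text{for all }U\subseteq V\text{ with }|U|=i.
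  \end{equation}
  Then $\ell_3\le\frac{1}{2n^2}\log\lambda$.
\end{theorem}

The proof takes two lemmas.
For $a,b\ge2$ and even $L\ge4$, let $G_{a,b,L}$ be the graph on $(\Z/a\Z\times\Z/b\Z)\times\Z/L\Z$ which joins $(u,h)$ to $(u+d,h+1)$ for each $d\in D$.
This graph is simple, and the parity of $h$ makes it bipartite.
The vertices with a given $h$ form \textbf{layer} $h$.
Write $\pmatch(G)$ for the number of perfect matchings of $G$.

\begin{lemma}
  \label{lem: layers}
  $\pmatch(G_{n,n,L})\le2\sum_{|U|\le n^2/2}w_L(U)$.
\end{lemma}

\begin{proof}
  Given a perfect matching, let $U_h$ be the set of $u\in V$ such that $(u,h)$ is matched into layer $h+1$.
  The matching edges between layers $h$ and $h+1$ form a move from $U_h$.
  The vertices of layer $h+1$ which they miss are exactly those matched into layer $h+2$, so the result of this move is $U_{h+1}$.
  In particular, $|U_0|+|U_1|=n^2$, so $|U_h|\le n^2/2$ for some $h\in\{0,1\}$.
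  The matching is determined by this $h$, the set $U_h$, and the $L$ consecutive moves starting from it.
\end{proof}

The next lemma is the perfect-matching case of Csikv\'ari's inequality~\cite[Lemma~4.2]{csikvari2017}.

\begin{lemma}
  \label{lem: fold}
  Both $\pmatch(G_{2a,b,L})$ and $\pmatch(G_{a,2b,L})$ are at most $\pmatch(G_{a,b,L})^2$.
\end{lemma}

\begin{proof}
  Let $H$ be either of the larger graphs, and project it onto $G:=G_{a,b,L}$ by reducing the doubled coordinate.
  Every vertex of $G$ has two lifts.
  Every edge $xy$ also has two lifts, which pair the lifts of $x$ with those of $y$.
  A perfect matching of $H$ therefore projects to a multiset $F$ of edges covering each vertex of $G$ twice.
  The components of $F$ are doubled edges and cycles, and the cycles are even because $G$ is bipartite.

  Fix such an $F$, with $c$ cycles.
  Exactly $2^c$ ordered pairs of perfect matchings of $G$ have sum $F$, since each cycle can be split alternately in two ways.
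  At most $2^c$ perfect matchings of $H$ project to $F$.
  Indeed, over a doubled edge both lifts must be used.
  Along a cycle, the lift chosen for one edge forces the lift of the next, because the two must cover different lifts of their common vertex.
  Summing over $F$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bound}]
  Two consecutive moves lead from $U$ to a set $U'$ of the same size.
  Summing over these pairs of moves and applying~\eqref{eqn: hypothesis} to each $U'$ gives
  \[
    w_{k+4}(U)=\sum w_{k+2}(U')\le\lambda\sum w_k(U')=\lambda\,w_{k+2}(U).
  \]
  So~\eqref{eqn: hypothesis} persists for all larger even $k$.
  By Lemma~\ref{lem: layers}, there is a constant $C$ such that $\pmatch(G_{n,n,L})\le C\lambda^{L/2}$ for all even $L\ge4$.

  Now take $L=2^pn$ with $p\ge1$.
  The map $(x_1,x_2,x_3)\mapsto\big((x_1,x_2),\,x_1+x_2+x_3\big)\bmod L$ embeds the box $\{0,\dots,L-1\}^3$ as a spanning subgraph of $G_{L,L,L}$.
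  Applying Lemma~\ref{lem: fold} $p$ times in each of the first two coordinates, we obtain
  \[
    f(L)\le\pmatch(G_{L,L,L})\le\pmatch(G_{n,n,L})^{4^p}\le\big(C\lambda^{L/2}\big)^{L^2/n^2}.
  \]
  Take logarithms, divide by $L^3$, and let $p\to\infty$.
\end{proof}

For example, when $n=2$, every two-element set has $7$ moves, so $w_2=49$ on such sets.
On sets of size $1$ and $0$, we have $w_2=3\cdot11$ and $w_2=1\cdot9$.
Hence $\ell_3\le\frac18\log49<0.486478$.

\section{Computational reductions}
\label{sec: computation}

The recursion~\eqref{eqn: recursion} already specifies the finite calculation.
This section describes a way to carry it out for $n=5$ without listing the moves.

Order $V=\{0,\dots,n-1\}^2$ lexicographically.
An \textbf{arc} is a pair $u\to u+d$ with $d\in D\setminus\{(0,0)\}$.
It is \textbf{forward} if its head comes after its tail, and \textbf{backward} otherwise; the backward arcs are the $2n$ arcs that wrap around.
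For a function $g$ on the subsets of $V$, let $(Pg)(S):=\sum_\alpha g(\alpha(S))$, where $\alpha$ ranges over the moves from $S$ which use no backward arc.

\begin{lemma}
  \label{lem: sweep}
  The following sweep turns a table of $g$ into a table of $Pg$.
  For each forward arc $u\to v$, in increasing order of $u$, and each $S$ with $u\in S$ and $v\notin S$, add the entry at $(S\setminus\{u\})\cup\{v\}$ to the entry at $S$.
\end{lemma}

\begin{proof}
  We show by induction that, once the arcs with tail at most $u$ have been treated, the entry at $S$ is the part of $(Pg)(S)$ coming from moves that fix every element of $S$ after $u$.
  Those which do not displace $u$ were counted at the previous stage.
  Any other one sends $u$ along a forward arc to some $v$, and $v\notin S$ because the elements after $u$ are fixed.
  For given $v$, these moves correspond bijectively, with the same image, to the moves from $(S\setminus\{u\})\cup\{v\}$ counted at the previous stage.
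  The entries read at this stage belong to sets not containing $u$, so the stage does not alter them.
\end{proof}

A \textbf{seam} is a set $\beta$ of backward arcs with distinct tails and distinct heads.
Write $A_\beta$ for its set of tails and $B_\beta$ for its set of heads.
Sorting the moves in~\eqref{eqn: recursion} by the backward arcs they use gives
\begin{equation}
  \label{eqn: seams}
  w_{k+1}(U)=\sum_{\beta:\,A_\beta\subseteq U}(Pg_\beta)(U\setminus A_\beta),
  \qquad
  g_\beta(W):=
  \begin{cases}
    w_k\big(V\setminus(W\cup B_\beta)\big)&\text{if }W\cap B_\beta=\varnothing,\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
The following Python listing transcribes~\eqref{eqn: seams} and Lemma~\ref{lem: sweep}, with sets stored as bit masks.
Its output is the maximum of $w_6(U)/w_4(U)$ over $|U|\le n^2/2$.

{\small
\begin{verbatim}
from fractions import Fraction
n = 5;  N = 2**(n*n)
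def bit(x, y): return 2**(n*(x % n) + y % n)
arcs = [(bit(x, y), bit(x+i, y+j)) for x in range(n) for y in range(n)
                                   for i, j in ((1, 0), (0, 1))]
seams = [(0, 0)]
for u, v in arcs:
    if v < u:
        seams += [(A+u, B+v) for A, B in seams if not (A & u or B & v)]
def step(w):
    out = [0]*N
    for A, B in seams:
        g = [0 if W & B else w[N-1-W-B] for W in range(N)]
        for u, v in arcs:
            if u < v:
                for S in range(N):
                    if S & u and not S & v: g[S] += g[S-u+v]
        for S in range(N):
            if not S & A: out[S+A] += g[S]
    return out
w4 = step(step(step(step([1]*N))));  w6 = step(step(w4))
print(max(Fraction(w6[U], w4[U]) for U in range(N)
          if 2*bin(U).count("1") <= n*n))
\end{verbatim}
}

For $n=5$ there are $576$ seams and $40$ forward arcs.
The six steps take about $1.2\times10^{12}$ additions on four tables of $2^{25}$ entries, so the loops should be compiled.
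Two consecutive moves make $25$ choices in total, each among at most three options.
Hence no entry exceeds $3^{75}$, and $128$-bit integers hold the tables exactly.

\section{Results}
\label{sec: results}

The finite input to the proof is that, for $n=5$,
\begin{equation}
  \label{eqn: check}
  w_6(U)\le e^{22.6065}\,w_4(U)\qquad\text{for all }U\subseteq V\text{ with }|U|\le12.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm: main}, given~\eqref{eqn: check}]
  Theorem~\ref{thm: bound}, with $n=5$, $k=4$ and $\lambda=e^{22.6065}$, gives $\ell_3\le22.6065/50=0.452130$.
\end{proof}

It remains to explain why~\eqref{eqn: check} is exactly what He's run verified.
The procedure in~\cite[Section~3.2]{he} iterates the recursion~\eqref{eqn: recursion} from the all-ones vector, keeping one value for each orbit of a group of maps
\begin{equation}
  \label{eqn: symmetries}
  \gamma(v)=s+\varphi(v),\qquad s\in V,\quad\varphi\in\operatorname{Aut}(V),\quad\varphi(D)=D+r\text{ for some }r\in V.
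\end{equation}
This does not change the values computed.
The rule $\alpha\mapsto\gamma\circ\alpha\circ\gamma^{-1}-r$ is a bijection from the moves from $U$ to the moves from $\gamma(U)$, and it replaces a result $U'$ by $\gamma(U')-r$, which lies in the orbit of $U'$.
By induction, each $w_k$ is constant on orbits.
Consequently, the quantity denoted $\max_iC^{(i)}_{5,5;2}$ in~\cite{he} equals
\[
  \frac1{50}\log\max_{|U|\le12}\frac{w_6(U)}{w_4(U)}.
\]
He reports evaluating the maximum in exact integer arithmetic, and gives $0.452130$ as the value of this expression rounded upward~\cite[Table~2]{he}.
That statement is~\eqref{eqn: check}.

\section*{Acknowledgments}

The diagonal layers, the use of $2$-lifts and the computation behind~\eqref{eqn: check} come from He~\cite{he}, who credits the first two ideas to GPT-5.6 Sol Ultra.
The cycle count in Lemma~\ref{lem: fold} is Csikv\'ari's argument~\cite{csikvari2017}, restricted to perfect matchings.
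The induction in the proof of Theorem~\ref{thm: bound} is the elementary half of the Collatz--Wielandt principle and also appears in the appendix of~\cite{he}.
Applying a transfer matrix one site at a time is a standard device; see, for instance, Friedland--Lundow--Markstr\"om~\cite{flm}.

\appendix

\section{A bound without a computer}
\label{appx: hand}

\begin{proposition}
  $\ell_3\le\frac1{18}\log3850<0.4587$.
\end{proposition}

\begin{proof}
  We apply Theorem~\ref{thm: bound} with $n=3$ and $\lambda=3850$.
  Give $(x,y)\in V$ the \textbf{column} $c=x-y$ and the \textbf{level} $t=x+y$.
  In a move, each point either stays put or goes to one of the other two columns at level $t+1$.
  The maps $(c,t)\mapsto(\pm c+c_0,\;t+jc+t_0)$ have the form~\eqref{eqn: symmetries}.
  They permute the columns arbitrarily and shift the levels of any two columns independently.

  \emph{Sets of size $4$.}
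  There are five orbits.
  Types $A$ and $B$ have column sizes $3,1,0$ and $2,2,0$, in some order.
  If the sizes are $2,1,1$, then each column has one exceptional point, the only one present or the only one absent.
  Such a set has type $C_s$, where $s\in\Z/3\Z$ is the sum of the levels of these three points.
  A set of size $5$ is given the type of its complement.
  Listing the moves from one set of each type (at most $99$ in each case), and sorting them by the type of the result, gives the following counts.
  \begin{center}
    \begin{tabular}{c rrrrr c rrrrr}
      \toprule
      & \multicolumn{5}{c}{from a set of size $4$} & & \multicolumn{5}{c}{from a set of size $5$}\\
      \cmidrule(lr){2-6}\cmidrule(lr){8-12}
      start $\backslash$ result & $A$ & $B$ & $C_0$ & $C_1$ & $C_2$ & & $A$ & $B$ & $C_0$ & $C_1$ & $C_2$\\
      \midrule
      $A$   & 12 & 12 & 12 & 12 & 6 & & 18 & 24 & 15 & 15 & 27\\
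      $B$   & 8  & 11 & 10 & 10 & 8 & & 16 & 22 & 16 & 16 & 20\\
      $C_0$ & 8  & 10 & 13 & 4  & 9 & & 10 & 16 & 19 & 13 & 15\\
      $C_1$ & 4  & 8  & 9  & 9  & 8 & & 18 & 20 & 15 & 15 & 21\\
      $C_2$ & 8  & 10 & 4  & 13 & 9 & & 10 & 16 & 13 & 19 & 15\\
      \bottomrule
    \end{tabular}
  \end{center}
  With the types in this order, \eqref{eqn: recursion} yields
  \begin{align*}
    w_1&=(99,\ 90,\ 73,\ 89,\ 73) &&\text{on sets of size }5,\\
    w_2&=(4650,\ 3986,\ 3654,\ 3158,\ 3798) &&\text{on sets of size }4,\\
    w_3&=(384090,\ 347044,\ 277726,\ 345358,\ 274750) &&\text{on sets of size }5,\\
    w_4&=(17899116,\ 15319044,\ 14007780,\ 12118468,\ 14616468) &&\text{on sets of size }4.
  \end{align*}
  Hence $w_4\le3850\,w_2$ on sets of size $4$.

  \emph{Sets of size at most $3$.}
  A set of size $6$ has $156$ moves if its column sizes are $3,3,0$, and $132$ if they are $3,2,1$.
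  The three orbits with sizes $2,2,2$ have $127$, $127$ and $95$ moves.
  A set of size $j\ge7$ contains a six-element subset other than two full columns, so it has at most $132\cdot3^{j-6}$ moves.
  Therefore $w_2(U)\le27\cdot132=3564$ when $|U|\le2$.

  If $U$ is a full column, then exactly three of its $27$ moves have a full column as image, so $w_2(U)\le3\cdot156+24\cdot132=3636$.
  Any other set of size $3$ contains two points in different columns.
  These have a possible destination in common, so $w_2(U)\le8\cdot3\cdot156=3744$.
  Thus $w_2\le3850\,w_0$ on all sets of size at most $3$.
\end{proof}

\end{document}
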